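\documentclass{elsart}
\usepackage{amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Deff}[The]{Definition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Exa}[The]{Example}

\newcommand{\fa}{\forall}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\Sio}{\Sigma^\omega}
\newcommand{\Sis}{\Sigma^\star}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\suc}{\mathit{suc}}
\newcommand{\fst}{\mathit{first}}
\newcommand{\lst}{\mathit{last}}
\newcommand{\noi}{\noindent}
\newcommand{\proo}{\noi {\bf Proof.} }
\newcommand{\ep}{\hfill $\square$}

\begin{document}
\begin{frontmatter}

\title{\bf INTERSECTIONS OF \\ LOCALLY FINITE $\omega$-LANGUAGES}
\author{Claude}
\date{Autonomous unpublished manuscript}

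\begin{abstract}
\noi Finkel proved that Ressayre's class $LOC_\om$ of locally finite
$\om$-languages is not closed under intersection, even with regular
$\om$-languages. We determine what intersection produces. A set of
infinite words, none of them ultimately constant, is the intersection of
two locally finite $\om$-languages if and only if it is effective
analytic. For arbitrary sets, the only further condition is the
corresponding one for finite words. We also characterize the regular
$\om$-languages $R$ all of whose effective analytic subsets have the form
$L\cap R$ with $L\in LOC_\om$. It follows that the Borel sets in $LOC_\om$
have the same Wadge degrees as the Borel effective analytic sets.
\end{abstract}

\end{frontmatter}

\section{Introduction}

B\"uchi's decision procedure for the monadic second order theory of
$(\om,<)$ rests on two properties of regular $\om$-languages: their
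emptiness is decidable, and they are effectively closed under the logical
operations \cite{bu62}. Unrestricted existential second order logic lies at
the other extreme. It defines the class {\bf NP} on finite words
\cite{fag}, and the class $\Si^1_1$ of effective analytic sets on infinite
words.

Ressayre found an intermediate logic \cite{ress}. Arbitrary relations and
functions may be quantified existentially, but the first order part must be
{\it locally finite}: it is universal, and substructures of its models are
generated in a bounded number of steps. Emptiness is decidable for the
resulting class $LOC_\om$, by the stretching theorems of \cite{ress,fr}.
The expressive power of this class was studied by Finkel, who obtained the
following results.

\begin{itemize}
\item $LOC_\om$ contains all regular $\om$-languages \cite{loc}.
\item It is closed under union, but not under intersection with regular
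$\om$-languages of the form $K.a^\om$. It is therefore closed under neither
intersection nor complementation \cite[Theorem 3.1]{clo}.
\item Its members are analytic. They include sets of every finite Borel
rank, some Borel sets of infinite rank, and some non Borel sets \cite{top}.
This partly answers questions of Simonnet \cite{sim} and of Duparc, Finkel
and Ressayre \cite{dfr}.
\end{itemize}

The non closure theorem of \cite{clo} is our starting point. It is proved
by contradiction, and does not say how far from $LOC_\om$ an intersection
can be. We show that a single intersection already gives the full power of
existential second order logic, outside a fixed countable set of words:

\begin{center}
{\it Every $\Si^1_1$ set without ultimately constant words \\
is the intersection of two locally finite $\om$-languages.}
\end{center}

\noi The set itself is obtained, over its own alphabet, with no coding or
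projection. On ultimately constant words the situation is different: there
the question is equivalent to the same question for locally finite
languages of finite words, which all lie in {\bf NP}. Theorem \ref{main}
combines the two statements.

Our second result, Theorem \ref{reg}, concerns intersection with a fixed
regular $\om$-language $R$. It gives a necessary and sufficient condition
for the sets $L\cap R$, $L\in LOC_\om$, to be all the $\Si^1_1$ subsets of
$R$. The condition holds for instance for $R=(a^+b)^\om$. For regular
languages of the form considered in \cite{clo}, the role of $\Si^1_1$ is
played by {\bf NP} (Proposition \ref{np}).

As a consequence we identify the Borel ranks and the Borel Wadge degrees
which occur in $LOC_\om$, extending \cite{top}. Another consequence is
that, although emptiness is decidable, it is $\Si^1_1$-complete to tell
whether a locally finite $\om$-language contains the word $(ab)^\om$.

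The method is the following. A locally finite sentence can simulate
arbitrary Skolem functions if their arguments are taken in a set $G$ and
their values in a copy $H$ of $G$. The simulation is faithful in the models
where the copying map $G\ra H$ is onto. A substructure need not have this
property, so unwanted words are accepted. We build two sentences such that
a certain pattern is present in all unwanted words of the first, and absent
from all unwanted words of the second.

Section 2 contains the definitions and these two sentences. The theorems
are proved in Section 3.

\section{Definitions and examples}

\subsection{Definitions}

Alphabets and signatures are finite, and $\lambda$ is the empty word. A
word over $\Si$ is viewed as a structure in the signature
$\Lambda_\Si=\{<,(P_a)_{a\in\Si}\}$, whose elements are its positions
$0,1,\ldots$ For $\sigma\in\Sio$, let $\Inf(\sigma)$ be the set of letters
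occurring infinitely often in $\sigma$. We call $\sigma$ {\it ultimately
constant} if $\Inf(\sigma)$ is a singleton. For $A\subseteq\Sio$ and
$a\in\Si$ we put
$$A/a=\{u\in\Sis \mid u.a^\om\in A\}.$$

Variables are terms of depth $0$, constants have depth $1$, and applying a
function symbol adds one to the greatest depth of the arguments. For a
subset $X$ of a structure $M$, let $cl^n(X)$ be the set of values of terms
of depth $\leq n$ with arguments in $X$, and let $cl(X)=\bigcup_n cl^n(X)$.

\begin{Deff}[\cite{ress}]
A sentence $\vp$ is locally finite, or local for short, if it is equivalent
to a universal sentence and there is $n\geq 1$ such that $cl(X)=cl^n(X)$
for every subset $X$ of every model of $\vp$. The least such $n$ is
$n_\vp$.
\end{Deff}

Suppose that the signature of $\vp$ contains $\Lambda_\Si$. An
{\it $\om$-model} of $\vp$ is a model whose reduct to $\Lambda_\Si$ is, up
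to isomorphism, an $\om$-word, called the {\it word} of the model. These
words form the set $L_\om(\vp)$, and $LOC_\om$ is the class of all
$L_\om(\vp)$ with $\vp$ local. Finite models give in the same way the class
$LOC$ of local finitary languages. We use the following known facts
\cite{loc,clo}. The class $LOC_\om$ is effectively closed under finite
union. It contains the regular $\om$-languages and the sets $K.a^\om$ with
$K\in LOC$. Adding or removing $\lambda$ preserves membership in $LOC$.

Up to renaming of variables there are finitely many terms of each depth.
So for a local $\vp$ there is $k\geq 1$ such that, in its models, each
element of $cl(X)$ is generated by at most $k$ elements of $X$. Moreover
the size of $cl(X)$ is bounded by a polynomial in the size of $X$.

We also use a device of Ressayre (see \cite[Section 2]{dec}). Given a
signature, let $C_n$ be the universal sentence stating, for every term
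$t(\bar x)$ of depth $n+1$, that its value is always the value of one of
the terms of depth $\leq n$ in $\bar x$. A structure satisfies $C_n$ if and
only if $cl(X)=cl^n(X)$ for all $X$. Thus {\it any universal sentence with
$C_n$ as a conjunct is local}, and we shall only have to bound closure in
the models that we construct.

A set $A\subseteq\Sio$ is {\it effective analytic}, or $\Si^1_1$, if it is
defined by an existential second order sentence over $\Lambda_\Si$. This
agrees with the usual definition, since addition and multiplication can be
introduced by such quantifiers. The complements of these sets form the
class $\Pi^1_1$. Clearly $LOC_\om\subseteq\Si^1_1$, and $\Si^1_1$ is closed
under finite intersection. After Skolemizing and naming subterms by
variables, $A$ is the set of words having an expansion which satisfies a
sentence
\begin{equation}\label{nf}
\psi=\fa\bar x\,\Big[\bigwedge_i F_i(\bar u_i)=v_i\ \ra\ \chi(\bar x)\Big].
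\end{equation}
Here the $F_i$ are function symbols of positive arity, not necessarily
distinct, and $\bar u_i,v_i$ are variables from $\bar x$. The formula
$\chi$ is open and has no function or constant symbols. It may use
relation symbols outside $\Lambda_\Si$.

The next definition concerns signatures containing, besides $\Lambda_\Si$,
unary predicates $G,H$, a constant $c$ and a unary function symbol $s$.

\begin{Deff}\label{adm}
An $\om$-model is defective if $H\not\subseteq s(G)$. It is admissible if:
\begin{enumerate}
\item[a)] $G$ is infinite, $c$ is its least element, and $s$ maps $G$
bijectively onto $H$;
\item[b)] for every set $X$ of positions,
$$cl(X)\cap G=\{c\}\cup\bigcup_{x\in X-H}\big(cl(\{x\})\cap G\big).$$
\end{enumerate}
\end{Deff}

\subsection{Two examples of local sentences}

Both examples are needed for Theorem \ref{main}. In the first, a defect
creates long factors with two halves of equal length. In the second, a
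defect destroys them. Free variables in axioms are universally quantified.
As in \cite{clo}, functions are made trivial where they play no role:
{\it in the models we construct, every unspecified value is $c$.}

\begin{Exa}\label{create}
Let $\Ga\subseteq\Si$ contain two distinct letters $a,b$, and let
$z=z_1\ldots z_k\in\Ga^+$ contain every letter of $\Ga$. There is a local
sentence $\theta$ such that:
\begin{enumerate}
\item[i)] every $\sigma$ with $\Inf(\sigma)=\Ga$ is the word of an
admissible model of $\theta$;
\item[ii)] if $\tau$ is the word of a defective model of $\theta$, then
$\Inf(\tau)=\Ga$ and $za^nb^na$ is a factor of $\tau$ for infinitely many
$n$. In particular $z$ occurs infinitely often in $\tau$.
\end{enumerate}
\end{Exa}

\proo We index positions by tuples, as is done in \cite{clo} for the word
$abab^2ab^3\ldots$ The additional function symbols are $\kappa,\ell$
(unary), $u_1,\ldots,u_k,v$ (binary) and $\alpha,\beta$ (ternary). In
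(2)--(4) below, $y,y',w,w'$ range over elements of $H$ with
$y,w,w'\leq y'$. We abbreviate $u_i(y,y')$, $v(y,y')$, $\alpha(y,y',w)$,
$\beta(y,y',w)$ to $u_i$, $v$, $\alpha(w)$, $\beta(w)$. Let $\theta$ be the
conjunction of $C_3$ and:

\begin{enumerate}
\item[(1)] $H(s(x))$ and $x\leq s(x)$; if $x\geq c$, the letter at $x$ is
in $\Ga$;
\item[(2)] $u_1<\ldots<u_k<\alpha(w)<\beta(w')<v$, and these positions
carry the letters $z_1,\ldots,z_k,a,b,a$ respectively;
\item[(3)] if $w<w'$, then $\alpha(w)<\alpha(w')$ and
$\beta(w)<\beta(w')$;
\item[(4)] if $u_1\leq x\leq v$, then one of the following holds:
\begin{itemize}
\item $x\in\{u_1,\ldots,u_k,v\}$,
\item $H(\ell(x))$, $\ell(x)\leq y'$ and
$x\in\{\alpha(\ell(x)),\beta(\ell(x))\}$,
\item $G(\kappa(x))$ and $s(\kappa(x))=y$.
\end{itemize}
\end{enumerate}

We first prove ii). Fix $y\in H-s(G)$. For this $y$ the last alternative of
(4) never holds. So for every $y'\geq y$ in $H$, the interval $[u_1,v]$
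carries exactly the word $za^nb^na$, where $n$ is the number of elements of
$H$ which are $\leq y'$. By (1), $H$ is infinite, so infinitely many $n$
arise. Distinct values of $n$ require distinct occurrences of $z$. Together
with (1), this gives $\Inf(\tau)=\Ga$.

For i), choose a position $c$ from which on all letters of $\sigma$ are in
$\Ga$. Cut the positions $\geq c$ into consecutive finite intervals, taking
successively for $j=0,1,\ldots$ intervals
$$\{g_j\},\ W_{0,j},\ \ldots,\ W_{j,j},\ \{y_j\}.$$
Each $W_{i,j}$ is taken long enough to contain $za^{j+1}b^{j+1}a$ as a
subsequence, and the positions of one such subsequence are {\it marked}.
Put $G=\{g_j\mid j\geq 0\}$ and $H=\{y_j\mid j\geq 0\}$, and let $s(x)$ be
the least element of $H$ which is $\geq x$. For $(y,y')=(y_i,y_j)$, let
$u_1,\ldots,u_k,\alpha,\beta,v$ name the marked positions of $W_{i,j}$ as
prescribed by (2) and (3), and put $\ell(\alpha(w))=\ell(\beta(w))=w$.
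Finally put $\kappa(x)=g_i$ for every unmarked $x\in W_{i,j}$. Then
(1)--(4) and Definition \ref{adm} a) hold.

Given a set $X$ of positions, let
$$K=\{c\}\cup(X\cap G)\cup\kappa(X),\qquad
Y=s(X\cup K)\cup(\ell(X)\cap H),$$
and let $V$ be the set of marked positions named by tuples from $Y$. The
set $X'=X\cup K\cup Y\cup V$ is contained in $cl^3(X)$. It meets $G$ in $K$
and $H$ in $Y$. On $K\cup Y\cup V$, the function $\kappa$ equals $c$, and
$s,\ell$ take values in $Y\cup\{c\}$. Hence $X'$ is closed under all
functions, and $C_3$ holds. Moreover $cl(X)\cap G=K$. Since $\kappa$ equals
$c$ on $H$, this gives Definition \ref{adm} b). \ep

\medskip
From now on $\Si$ is linearly ordered.

\begin{Exa}\label{destroy}
Let $a\in\Si$ and $B=\Si-\{a\}$. Let $S_a$ be the set of words $\sigma$
which are not ultimately constant and satisfy $\min\Inf(\sigma)=a$. There
is a local sentence $\theta'$ such that:
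\begin{enumerate}
\item[i)] every $\sigma\in S_a$ is the word of an admissible model of
$\theta'$;
\item[ii)] if $\tau$ is the word of a defective model of $\theta'$, then
$\tau\in S_a$, and $\tau$ has a factor in $Ba^nB^na$ for only finitely many
$n$.
\end{enumerate}
\end{Exa}

\proo We add unary function symbols $\fst,\lst,\mu,\rho,\kappa,\ell$, and a
unary predicate whose elements are called {\it active}. For $x\geq c$, the
{\it block} of $x$ is the interval $[\fst(x),\lst(x)]$. Let $\theta'$ be
the conjunction of $C_{19}$ and of the following statements about all
$x\geq c$:

\begin{enumerate}
\item[(1)] the letter at $x$ is not smaller than $a$;
\item[(2)] $c\leq\fst(x)\leq x\leq\lst(x)$, and $\fst,\lst$ are constant on
the block of $x$;
\item[(3)] $P_a(\fst(x))$ and $\neg P_a(\lst(x))$, and within the block of
$x$ no letter of $B$ precedes an $a$;
\item[(4)] the active positions of the block of $x$ are either exactly
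those carrying $a$ or exactly the others, and $\ell$ is injective on them;
\item[(5)] if $x$ is active, then $\mu(x)$ and $\rho(x)$ are inactive
positions of its block, and $\ell(\mu(x))=\ell(x)$;
\item[(6)] if $x$ is active, then $H(\ell(x))$, $G(\kappa(x))$ and
$s(\kappa(x))=\ell(x)$;
\item[(7)] if $x$ is active, $H(y)$ and $y<\ell(x)$, then
$y\leq\ell(\rho(x))<\ell(x)$.
\end{enumerate}

\noi All of them are equivalent to universal sentences.

In an $\om$-model the blocks partition the positions $\geq c$, and each
carries a word of $a^+B^+$. With (1), this shows that the word $\tau$ of
the model is in $S_a$. Consider a block carrying a word of $a^nB^n$, and
let $Y$ be the set of the $n$ values taken by $\ell$ on its active
positions. By (4) and (5), $\mu$ injects the $n$ active positions into the
$n$ inactive ones, so it is onto them. Therefore $\ell$ maps the whole
block into $Y$. By (6), $Y\subseteq H\cap s(G)$. By (7), $Y$ is closed
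under taking predecessors in $H$. Thus the first $n$ elements of $H$ belong
to $s(G)$, and in a defective model this bounds $n$. Now for $n\geq 1$, an
occurrence of a factor in $Ba^nB^na$ which starts at a position $\geq c$
contains such a block. Each of the finitely many earlier positions starts
such a factor for at most one $n$. This proves ii).

For i), let $c$ be an occurrence of $a$ after which no smaller letter
occurs. Cut the positions $\geq c$ into blocks $I_0,I_1,\ldots$ carrying
words of $a^+B^+$. This defines $\fst$ and $\lst$. Let $g_j$ be the first
position of $I_{2j}$, and $y_j$ that of $I_{2j+1}$. Put
$G=\{g_j\mid j\geq 0\}$, $H=\{y_j\mid j\geq 0\}$ and $s(g_j)=y_j$.

In each block, give the ranks $0,1,\ldots$ to the $a$'s from left to right,
and to the other letters from right to left. The positions of rank $0$ are
thus the two ends. Put $\ell(x)=y_r$ when $x$ has rank $r$. Declare the
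$a$'s of the block active if they are fewer than the other letters, and
declare the other letters active otherwise. Write $r^-=\max(r-1,0)$. For an
active $x$ of rank $r$, let $\mu(x)$ and $\rho(x)$ be the inactive
positions of ranks $r$ and $r^-$ in its block, and let $\kappa(x)=g_r$.
Then (1)--(7) and Definition \ref{adm} a) hold.

Let $D_j$ consist of the four ends of $I_{2j}$ and $I_{2j+1}$. Each set
$D_0\cup D_j$ is closed under all functions. So is $\{x\}\cup D_0$ for
$x<c$. If $x\in I_{2j}\cup I_{2j+1}$ has rank $r$, then so is
$$\{x,\mu(x),\rho(x)\}\cup D_0\cup D_j\cup D_r\cup D_{r^-}.$$
Hence a single position generates at most $19$ elements. All function
symbols are unary, so $cl(X)$ is the union of the sets $cl(\{x\})$ for
$x\in X\cup\{c\}$, and $C_{19}$ holds. Finally, $D_0$ together with the
ends of $I_{2j+1}$ is a closed set which contains $y_j$ and meets $G$ only
in $c$. This gives Definition \ref{adm} b). \ep

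\section{Intersections of locally finite omega languages}

\begin{The}\label{main}
Let $A\subseteq\Sio$ and $k\geq 2$. Then $A$ is an intersection of $k$
local $\om$-languages if and only if $A$ is $\Si^1_1$ and, for each
$a\in\Si$, the language $A/a$ is an intersection of $k$ local finitary
languages.

In particular, a set without ultimately constant words is the intersection
of two local $\om$-languages if and only if it is $\Si^1_1$.
\end{The}

\noi The proof takes three lemmas. The first shows that any $\Si^1_1$
condition can be imposed on a local sentence, with errors only in defective
models.

\begin{Lem}\label{transfer}
Let $\theta$ be local, and let $A$ be a $\Si^1_1$ set each of whose members
is the word of an admissible model of $\theta$. There is a local
$\om$-language $L\supseteq A$ such that every member of $L-A$ is the word
of a defective model of $\theta$.
\end{Lem}

\proo Let $\psi$ define $A$ as in (\ref{nf}), sharing with $\theta$ only
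the symbols of $\Lambda_\Si$. We may assume that it has a unary function
symbol $\suc$, and implies that $\suc(x)$ is the immediate successor of
$x$. Let $n=n_\theta$, and let $m$ bound the size of $cl(\{x\})$ in models
of $\theta$.

Add to the signature of $\theta$ the relation symbols of $\psi$, unary
predicates $Q_a$ for $a\in\Si$, and a binary predicate $E$. Add also a
function symbol $F^*$ for each function symbol $F$ of $\psi$, with the same
arity, unary function symbols $k_1,\ldots,k_m$, and an $(m+1)$-ary function
symbol $f$. Let $\chi^Q$ be $\chi$ with each $P_a$ replaced by $Q_a$. Let
$\vp$ be the conjunction of:

\begin{enumerate}
\item[(1)] $\theta$, and $C_{2n+1}$ for the enlarged signature;
\item[(2)] $c$ is the least element of $G$, $s$ maps $G$ injectively into
$H$, and the functions $F^*$ and $k_i$ map tuples from $G$ into $H$;
\item[(3)] $\fa\bar x\in G\,[\bigwedge_i F_i^*(\bar u_i)=s(v_i)\ra
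\chi^Q(\bar x)]$;
\item[(4)] $\fa g,g_1,\ldots,g_m\in G\,[\bigwedge_i k_i(g)=s(g_i)\ra
E(g,f(g,g_1,\ldots,g_m))]$;
\item[(5)] $E(g,x)\ra\bigwedge_a(Q_a(g)\lra P_a(x))$;
\item[(6)] $E(c,x)\ra x\leq y$;
\item[(7)] if $g,g'\in G$, $\suc^*(g)=s(g')$, $E(g,x)$ and $E(g',x')$, then
$x<x'$ and no element lies strictly between $x$ and $x'$.
\end{enumerate}

\noi This sentence is local. Put $L=L_\om(\vp)$.

Consider an $\om$-model of $\vp$ which is not defective, and let $\tau$ be
its word. By (2), $s$ restricts to a bijection from $G$ onto $H$; write
$s^{-1}$ for its inverse. By (3), the set $G$ becomes a model of $\psi$
when $P_a$ is read as $Q_a$ and $F$ as $s^{-1}\circ F^*$. In particular
$s^{-1}\circ\suc^*$ is the successor function of $G$, so
$G=\{g_0<g_1<\ldots\}$ is infinite, with $g_0=c$. By (4), each $g_j$ is
$E$-related to some position. By (6), (7) and induction on $j$, it is
related to the position $j$ only. By (5), the structure
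$(G,<,(Q_a)_{a\in\Si})$ is then isomorphic to $\tau$. Hence $\tau\in A$.

Conversely, let $\sigma\in A$ be the word of an admissible model $M$ of
$\theta$, with $G=\{g_0<g_1<\ldots\}$. Below, $cl$ denotes closure in $M$.
Expand $\sigma$ to a model of $\psi$, and carry this model onto $G$ by
$j\mapsto g_j$. This defines the $Q_a$, the additional relations of $\psi$,
and functions $F$ on $G$. Put $F^*=s\circ F$ and
$E=\{(g_j,j)\mid j\geq 0\}$. For each position $j$, list $cl(\{j\})\cap G$
as $g_{j,1},\ldots,g_{j,m}$, with repetitions if necessary, and put
$$k_i(g_j)=s(g_{j,i}),\qquad f(g_j,g_{j,1},\ldots,g_{j,m})=j.$$
All other values of the new functions are $c$. Then $\theta$ and (2)--(7)
hold, and only $C_{2n+1}$ remains to be checked.

Given $X$, let $X_1=cl(X)$ and $K=X_1\cap G$. Let $Y$ be the set of values
of the new functions on tuples from $K$, and let $X_2=cl(X_1\cup Y)$. By
the definition of $f$, each $x\in(X_1\cup Y)-H$ satisfies
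$cl(\{x\})\cap G\subseteq K$. So Definition \ref{adm} b) gives
$X_2\cap G=K$. The new functions therefore map tuples from $X_2$ into
$Y\cup\{c\}$, and $X_2$ is closed under all functions. It is reached from
$X$ in at most $n+1+n$ steps. Thus $\sigma\in L$. \ep

\begin{Lem}\label{two}
If $A$ is $\Si^1_1$ and has no ultimately constant word, then
$A=L_0\cap L_1$ for two local $\om$-languages $L_0,L_1$ without ultimately
constant words.
\end{Lem}

\proo Let $Z$ be the set of words $\sigma$ which have a factor in
$Ba^nB^na$ for infinitely many $n$, where $a=\min\Inf(\sigma)$ and
$B=\Si-\{a\}$.

For each $\Ga\subseteq\Si$ with at least two letters, take $a=\min\Ga$,
another letter $b\in\Ga$, and a word $z\in\Ga^+$ which contains all letters
of $\Ga$ and ends with $b$. Apply Lemma \ref{transfer} to the sentence of
Example \ref{create} and the $\Si^1_1$ set
$\{\sigma\in A\mid\Inf(\sigma)=\Ga\}$. The union $L_0$ of the languages so
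obtained is local, and $A\subseteq L_0\subseteq A\cup Z$.

For each $a\in\Si$, apply Lemma \ref{transfer} to the sentence of Example
\ref{destroy} and the $\Si^1_1$ set $A\cap S_a$. The union $L_1$ of these
languages is local, and $A\subseteq L_1\subseteq A\cup(\Sio-Z)$.

Hence $L_0\cap L_1=A$. In neither example can a defective model have an
ultimately constant word. \ep

\medskip
The third lemma handles ultimately constant words. Its proof is the
stretching construction of \cite{ress,fr}, performed over a finite prefix.
The additional point is that the data needed for stretching can be stored
on the prefix itself.

\begin{Lem}\label{quot}
If $L\in LOC_\om$ and $a\in\Si$, then $L/a\in LOC$.
\end{Lem}

\proo Take a local sentence defining $L$. Add a unary predicate $U$, with
axioms saying that $<$ is a linear order, that the letter predicates form a
partition, that $U$ is an initial segment, and that all positions outside
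$U$ carry $a$. Call the result $\vp$. A non empty word $u$ is in $L/a$ if
and only if $\vp$ has an $\om$-model in which $U$ is finite and carries
$u$.

Write $\vp$ in universal form, and let $n=n_\vp$. Let $r\geq 2$ bound the
number of its variables and the arities of its symbols. Let $v\geq 1$ bound
the number of variables in a term of depth $\leq n+1$, and put
$d=(2r+2)v+1$. An atomic formula is {\it short} if its terms have depth
$\leq n+1$.

\medskip\noi {\bf The finitary sentence.}
A {\it prepared model} is an $\om$-model $M$ of $\vp$, with $U$ finite and
non empty, together with positions $x_0<x_1<\ldots$ outside $U$ which are
indiscernible in the following sense: all their increasing $d$-tuples
satisfy the same short formulas with parameters in $U$. By Ramsey's
theorem, every $\om$-model with $U$ finite and non empty has such a
sequence.

The {\it trace} of a prepared model is the word on $U$, expanded as
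follows. Let $\bar p=(p_1,\ldots,p_d)$ and
$\bar\xi=(\xi_0,\ldots,\xi_{d-1})$ be tuples of variables.
\begin{itemize}
\item For each short formula $\delta(\bar p,\bar\xi)$, the relation
$R_\delta(\bar p)$ holds when
$M\models\delta(\bar p,x_0,\ldots,x_{d-1})$.
\item For each term $t(\bar p,\bar\xi)$ of depth $\leq n$, the value
$f_t(\bar p)$ is $t(\bar p,x_0,\ldots,x_{d-1})$ if this lies in $U$, and is
$p_1$ otherwise.
\end{itemize}
Let $Y\subseteq U$ be non empty. The set
$U\cap cl(Y\cup\{x_0,x_1,\ldots\})$, computed in $M$, is closed under the
$f_t$. By indiscernibility, each of its elements is some $f_t(\bar p)$ with
$\bar p$ in $Y$. So traces satisfy $C_1$.

Let $\eta$ say that $C_1$ holds, and that every $d$-tuple generates a
substructure which embeds in some trace. Under $C_1$ there are finitely
many isomorphism types of structures with $d$ named generators, each
described by an open formula. Thus $\eta$ is a local sentence. All traces
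satisfy it, so its language contains $L/a-\{\lambda\}$. It remains to show
that if a non empty finite word $u$ expands to a model $N$ of $\eta$, then
$u\in L/a$.

\medskip\noi {\bf A model of $\vp$ built from $N$.}
Call $Y\subseteq N$ {\it small} if it has at most $d$ elements and contains
the position $0$. For each small $Y$, choose a prepared model $M_Y$ and an
embedding into its trace of the substructure generated by $Y$. A term of
$\vp$ with variables in $Y\cup\{\xi_0,\xi_1,\ldots\}$ can then be evaluated
in $M_Y$, reading $\xi_i$ as $x_i$. The truth value of a short formula is
the same in all $M_Y$ in which it can be evaluated. Indeed, after
renumbering the $\xi_i$ in order and padding the parameters with $0$, this
value is given by a relation $R_\delta$ of $N$. We may thus speak of
{\it true} short formulas.

Let $T$ be the set of terms of depth $\leq n$ with variables in
$N\cup\{\xi_0,\xi_1,\ldots\}$. Any $2r+2$ members of $T$ can be evaluated
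in a common $M_Y$. Hence true equality is an equivalence relation on $T$,
and the true atomic formulas define relations on the quotient $M^*$. Let
$F$ be a function or constant symbol and $\bar t$ a tuple from $T$. Since
closure in $M_Y$ takes at most $n$ steps, $F(\bar t)=t'$ is true for some
$t'\in T$ whose variables occur in $\bar t$. The class of $t'$ depends only
on the classes of $\bar t$, because two such equations involve at most
$2r+2$ members of $T$. This makes $M^*$ a structure.

For each small $Y$, the classes of terms over $Y\cup\{\xi_0,\xi_1,\ldots\}$
form a substructure of $M^*$ which embeds in $M_Y$. Any $r$ elements lie in
one of these, so $M^*\models\vp$. If $U(t)$ is true, then $t$ is equivalent
to an element of $N$, given by the corresponding function $f_t$. Therefore
the predicate $U$ of $M^*$ is a copy of $N$, and it carries $u$.

\medskip\noi {\bf The order type.}
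The $\xi_i$ are distinct, so $M^*$ is infinite. Let $t\in T$ involve no
$\xi_i$ with $i>j$, and suppose that $t'<t$ is true. Evaluate both terms in
one $M_Y$, and regard $t'$ as a function of its variables $\xi_i$ with
$i>j$, if there are any. On every increasing tuple from
$x_{j+1},x_{j+2},\ldots$ this function takes one of the finitely many
values below $t$. So it agrees on two tuples, one lying entirely before the
other. By indiscernibility it agrees on any two tuples so placed. Comparing
two arbitrary tuples with a later one, we see that it is constant.

Hence $t'$ is equivalent to a term involving no $\xi_i$ with $i>j+v$. There
are finitely many such terms in $T$. Thus every element of $M^*$ has
finitely many predecessors, and $M^*$ is an $\om$-model with word
$u.a^\om$. \ep

\medskip\noi {\bf Proof of Theorem \ref{main}.}
The condition is necessary by Lemma \ref{quot} and the inclusion
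$LOC_\om\subseteq\Si^1_1$.

Conversely, let $A$ be $\Si^1_1$, and let $A/a=\bigcap_{i<k}K_{i,a}$ with
$K_{i,a}\in LOC$. Let $K'_{i,a}$ be the set of words of $K_{i,a}$ not
ending with $a$. It is local: add a constant naming the last position,
require that it does not carry $a$, and restore $\lambda$ if needed. Apply
Lemma \ref{two} to the set of words of $A$ which are not ultimately
constant. This gives $L_0$ and $L_1$; put $L_i=L_1$ for $2\leq i<k$. An
ultimately constant word has a unique expression $u.a^\om$ with $u$ not
ending with $a$. Therefore
$$A=\bigcap_{i<k}\Big(L_i\cup\bigcup_{a\in\Si}K'_{i,a}.a^\om\Big),$$
and each of these $k$ sets is local. \ep

\begin{Rem}
{\rm For sets without ultimately constant words, intersections of more than
two local $\om$-languages give nothing new. Such a set is a Boolean
combination of local $\om$-languages if and only if it is a Boolean
combination of $\Si^1_1$ sets, since the ultimately constant words form a
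regular set.

The condition on $A/a$ cannot be dropped, because it implies
$A/a\in{\bf NP}$. We do not know whether every language in {\bf NP} is a
finite intersection of local finitary languages.

Lemma \ref{quot} also identifies the auxiliary family $I$ of \cite{clo},
made of the languages $K$ such that $K.a^\om$ is local for a new letter
$a$. It is exactly $LOC$. Indeed, if $K\in I$ then $K.a^\star$ is local,
and one adds the axiom $\fa x\,\neg P_a(x)$.}
\end{Rem}

We turn to intersections in which one of the two languages is regular. Call
$\sigma$ {\it saturated} if every finite word over $\Inf(\sigma)$ is a
factor of $\sigma$. Each such word then occurs infinitely often. Note that
ultimately constant words are saturated.

\begin{The}\label{reg}
For a regular $\om$-language $R\subseteq\Sio$, the following are
equivalent.
\begin{enumerate}
\item[a)] The sets $L\cap R$, for $L\in LOC_\om$, are exactly the $\Si^1_1$
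subsets of $R$.
\item[b)] $R$ contains only finitely many saturated words.
\end{enumerate}
\end{The}

\noi We need two more lemmas. The first is a form of a known property of
automata; see Staiger's study of rich $\om$-words \cite{sta}.

\begin{Lem}\label{aut}
Let $R$ be regular and $\emptyset\neq\Ga\subseteq\Si$. There is
$z\in\Ga^+$, containing every letter of $\Ga$, such that for each
$u\in\Sis$ the set
$$T_u=\{uz\tau\mid\tau\in\Ga^\om,\ z\mbox{ occurs infinitely often in }
\tau\}$$
is either contained in $R$ or disjoint from $R$.
\end{Lem}

\proo Take a complete deterministic Muller automaton for $R$ (see
\cite{pp}), with states $q_1,\ldots,q_m$. Consider the graph of its
transitions labelled in $\Ga$. Choose successively
$w_1,\ldots,w_m\in\Ga^\star$ so that the run from $q_i$ on $w_1\ldots w_i$
enters a terminal strongly connected component and visits all its states.
Let $z$ be $w_1\ldots w_m$ followed by all letters of $\Ga$. After $uz$ the
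automaton is in a terminal component, and each later occurrence of $z$
makes it visit the whole component. So all words of $T_u$ have the same set
of infinitely often visited states. \ep

\begin{Lem}\label{thin}
Let $L\in LOC_\om$ and $w\sigma\in L$, where $w$ is finite. Let $z$ be a
non empty word occurring infinitely often in $\sigma$. There are a
subsequence $\tau$ of $\sigma$ with $w\tau\in L$, and a polynomial $p$,
such that for each $j\geq 1$ the first $p(j)$ letters of $\tau$ contain $j$
disjoint occurrences of $z$.
\end{Lem}

\proo This is again a Ramsey argument in the manner of \cite{ress}. Take an
$\om$-model with word $w\sigma$ of a local sentence defining $L$. Let
$Z_0<Z_1<\ldots$ be disjoint intervals after $w$, each carrying $z$. For
$J\subseteq\om$, let $D(J)$ be the substructure generated by the positions
of $w$ and the $Z_i$, $i\in J$. Let $k$ be such that each element of a
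closure is generated by at most $k$ of the generators.

We choose $i_0<i_1<\ldots$ and infinite sets
$\om=J_0\supseteq J_1\supseteq\ldots$ Given $J_j$, put $i_j=\min J_j$, and
colour each $k$-element subset $J$ of $J_j-\{i_j\}$ by
$$D(\{i_0,\ldots,i_j\}\cup J)\cap[0,\max Z_{i_j}].$$
There are finitely many colours. Let $J_{j+1}$ be an infinite homogeneous
set.

The substructure $D(\{i_0,i_1,\ldots\})$ is an $\om$-model, with a word
$w\tau\in L$. By homogeneity, all its elements up to $\max Z_{i_j}$ lie in
$D(\{i_0,\ldots,i_{j+k}\})$, whose size is polynomially bounded in $j$.
They include $j+1$ disjoint occurrences of $z$ in $\tau$. \ep

\medskip\noi {\bf Proof of Theorem \ref{reg}.}
With the notation of Lemma \ref{aut}, observe that a word $\sigma$ with
$\Inf(\sigma)=\Ga$ and infinitely many occurrences of $z$ lies in some
$T_u$.

Assume b). Every set $L\cap R$ with $L$ local is $\Si^1_1$. Conversely, let
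$A\subseteq R$ be $\Si^1_1$. For each $\Ga$ with at least two letters, take
$z$ from Lemma \ref{aut}. Each $T_u$ contains infinitely many saturated
words, so it is disjoint from $R$. Hence no defective model of the sentence
of Example \ref{create}, formed with this $z$, has its word in $R$. Lemma
\ref{transfer} gives a local $L_\Ga$ such that
$$L_\Ga\cap R=\{\sigma\in A\mid\Inf(\sigma)=\Ga\}.$$
By b), the ultimately constant words of $A$ form a finite, hence regular,
set. Its union with the $L_\Ga$ is a local $L$ with $L\cap R=A$.

Now assume that b) fails. Suppose first that $R$ has a saturated word whose
set $\Ga$ of infinitely repeated letters is not a singleton. Then $R$
contains some $T_u$. Pick $a\in\Ga$, and consider the $\Si^1_1$ set
$A=\{uz\sigma\}\subseteq T_u$, where $\sigma=zaza^2za^4za^8\ldots$ Suppose
that $A=L\cap R$ with $L$ local. Lemma \ref{thin}, with $w=uz$, gives a
word $uz\tau\in L\cap T_u$, so $\tau=\sigma$. Since $z$ contains a letter
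other than $a$, the first $p(j)$ letters of $\sigma$ then include at least
$j$ letters other than $a$. But they include only $O(\log j)$ of them, a
contradiction.

In the remaining case $R$ has infinitely many ultimately constant words.
So for some $a$, the recursive set $V$ of words of $R/a$ not ending with
$a$ is infinite. Let $V'\subseteq V$ be recursively enumerable and not
recursive. The set $V'.a^\om\subseteq R$ is $\Si^1_1$. If it were $L\cap R$
with $L$ local, then $V'=V\cap(L/a)$ would be recursive by Lemma
\ref{quot}. So a) fails in both cases. \ep

\medskip
The regular languages used in \cite{clo} consist of ultimately constant
words. Here is the counterpart of Theorem \ref{reg} in that setting. Let
$\#$ and $e$ be new letters, and let $h$ be the morphism given by
$h(a)=a\#$ for $a\in\Si$.

\begin{Pro}\label{np}
A language $K\subseteq\Sis$ is in {\bf NP} if and only if there is
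$L\in LOC_\om$ such that $L\cap(\Si\#)^\star.e^\om=h(K).e^\om$.
\end{Pro}

\proo If $L$ exists, then $K=h^{-1}(L/e)$ is in {\bf NP} by Lemma
\ref{quot}.

Conversely, let $K\in{\bf NP}$. By Fagin's theorem \cite{fag}, its non
empty words are those which expand to a model of some sentence $\psi$ of
the form (\ref{nf}). Take $P_\#$ for $G$, and let $\vp$ be the conjunction
of:
\begin{itemize}
\item $C_2$ and $G(c)$;
\item for $g\in G$, $s(g)$ is the immediate predecessor of $g$, and
$Q_a(g)\lra P_a(s(g))$ for all $a\in\Si$;
\item each $F^*$ maps tuples from $G$ to positions with a letter of $\Si$;
\item axiom (3) in the proof of Lemma \ref{transfer}.
\end{itemize}
In a model with word $h(u).e^\om$, the word $u$ is non empty, and $s$ maps
$G$ bijectively onto the positions with a letter of $\Si$. The functions
$s^{-1}\circ F^*$ then show that $u\in K$. For a non empty $u\in K$, carry
a model of $\psi$ onto $G$ and put $F^*=s\circ F$ as before. All functions
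take the value $c$ unless their arguments are in $G$, and $c$ is their only
value in $G$. So $C_2$ holds. We take $L=L_\om(\vp)$, and add $e^\om$ if
$\lambda\in K$. \ep

\begin{Rem}
{\rm Theorem 3.1 of \cite{clo} follows, with an explicit regular language.
Take the language $K=\{0^n1^p\mid p>2^n\}$ used there. If $h(K).e^\om$ were
local, so would be $h(K).e^\star$, by Lemma \ref{quot}. In a model with $n$
letters $0$, these letters would generate a model of size polynomial in $n$
with more than $2^n$ letters $1$. This is impossible for large $n$.

Theorem \ref{reg} gives a counterexample with one word and two letters. The
set $\{aba^2ba^4ba^8b\ldots\}$ is the intersection of $(a^+b)^\om$ with a
local $\om$-language, and it is not local by Lemma \ref{thin}.}
\end{Rem}

We end with some consequences. Two sets are {\it Wadge equivalent} if each
is the inverse image of the other under a continuous map. The proofs below
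add to a coded language all words which are not codes. Finkel used this
method for the analogues of c) and of the second half of d) for one counter
$\om$-languages \cite{wad,und}. In d), sentences are given as universal
sentences with a conjunct $C_n$.

\begin{Cor}
\begin{enumerate}
\item[a)] A set $A\subseteq\Sio$ is $\Si^1_1$ if and only if $A=h^{-1}(L)$
for some $L\in LOC_\om$.
\item[b)] Every $\Pi^1_1$ subset of $(a^+b)^\om$ is the complement of a
local $\om$-language.
\item[c)] Every Borel $\Si^1_1$ set is Wadge equivalent to a local
$\om$-language. So $LOC_\om$ and $\Si^1_1$ have the same Borel ranks and
the same Borel Wadge degrees.
\item[d)] For local sentences $\vp$, the problem ``$(ab)^\om\in
L_\om(\vp)$'' is $\Si^1_1$-complete, and the problem ``$L_\om(\vp)$
contains all $\om$-words'' is $\Pi^1_2$-complete.
\end{enumerate}
\end{Cor}

\proo Neither $(\Si\#)^\om$ nor $(a^+b)^\om$ contains a saturated word. Let
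$R$ be one of them and $R^-$ its complement. By Theorem \ref{reg} and
closure under union, $A'\cup R^-$ is local for every $\Si^1_1$ set
$A'\subseteq R$. This gives b). It also shows that for every $\Si^1_1$ set
$A\subseteq\Sio$, the set
$$L_A=h(A)\cup\big((\Si\#)^\om\big)^-$$
is local. Since $A=h^{-1}(L_A)$, and $\Si^1_1$ is closed under $h^{-1}$, we
get a).

For c), call a set {\it simple} if it is a finite Boolean combination of
open sets. Every simple set is Wadge equivalent to a regular $\om$-language
(see \cite{wag,pp}). So let $A$ be Borel, $\Si^1_1$ and not simple. The map
$h$ reduces $A$ to $L_A$, and we construct a reduction $g$ in the other
direction. Write $u^{-1}A=\{\sigma\mid u\sigma\in A\}$, and let $T$ be the
set of $u$ for which $u^{-1}A$ is not simple. It contains $\lambda$ and is
closed under prefixes. Wadge's lemma \cite[21.14]{kec} says that for Borel
sets $X,Y$, either $X$ reduces to $Y$, or $Y$ reduces to the complement of
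$X$. Hence every simple set reduces to $u^{-1}A$ when $u\in T$.

If $x=h(\sigma)$ and all prefixes of $\sigma$ are in $T$, put
$g(x)=\sigma$. For any other $x$, let $u$ be the longest word of $T$ such
that $h(u)$ is a prefix of $x$, and write $x=wx'$ with $|w|=2|u|+2$. Either
$w\notin h(\Sis)$, or $w=h(ua)$ with $ua\notin T$. In both cases
$w^{-1}L_A$ is simple. Fix a reduction $g_w$ of it to $u^{-1}A$, and put
$g(x)=u\,g_w(x')$. Then $L_A=g^{-1}(A)$. The map $g$ is continuous on each
of the open sets determined by these words $w$. It is continuous at the
remaining points because, for $u\in T$, $g(x)$ begins with $u$ whenever $x$
begins with $h(u)$.

In d), the upper bounds follow from the definitions. For hardness, note
that all our constructions of local sentences from $\psi$ are effective.
Given a $\Si^1_1$ set $S\subseteq\om$ and an integer $n$, apply Theorem
\ref{reg} with $R=(a^+b)^\om$ to the set
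$\{\sigma\mid\sigma=(ab)^\om\mbox{ and }n\in S\}$, which is $\Si^1_1$
uniformly in $n$. This reduces $S$ to the first problem. Every $\Pi^1_2$
subset of $\om$ has the form $\{n\mid A_n=\{0,1\}^\om\}$ for a uniformly
$\Si^1_1$ family $(A_n)$. Passing to the languages $L_{A_n}$ reduces it to
the second problem. \ep

\begin{footnotesize}

\end{footnotesize}

\end{document}
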